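\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Numerical index and duality: an elementary proof]
{Numerical index and duality:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyko, Kadets, Mart\'{\i}n, and Werner proved that the dual of a
Banach space with numerical index~$1$ may have a smaller numerical
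index, even $0$ in the real case and $1/\e$ in the complex case. We
derive all of this from the definitions, by adding two vectors to
$c_0$ and writing down one operator on the dual of the resulting
space.
\end{abstract}

\maketitle

\section{Introduction}

The numerical index of a Banach space measures how well the norm of
an operator can be recovered from its numerical range. Let $X$ be a
Banach space over $\K=\R$ or $\C$, with closed unit ball $B_X$, unit
sphere $S_X$, dual $X^*$, and algebra of bounded operators $L(X)$.
The \emph{numerical range} and the \emph{numerical radius} of
$T\in L(X)$ are
$$
V(T)=\{f(Tx)\ :\ x\in S_X,\ f\in S_{X^*},\ f(x)=1\},\qquad
v(T)=\sup_{\lambda\in V(T)}|\lambda|,
$$
and the \emph{numerical index} of $X$ is
$$
n(X)=\inf\{v(T)/\|T\|\ :\ T\in L(X),\ T\neq 0\}\in[0,1].
$$
Background may be found in \cite{B-D1,B-D2,KMP}. By a theorem of
H.~Bohnenblust and S.~Karlin \cite{B-K} (see \cite{Gli}),
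\begin{equation}\label{eq:BK}\tag{$\ast$}
n(X)\geq 1/\e \quad\text{for every complex Banach space } X\neq\{0\}.
\end{equation}

The inequality $n(X^*)\leq n(X)$ dates from 1970 \cite{DMPW}, and it
took thirty-five years to decide whether it can be strict. K.~Boyko,
V.~Kadets, M.~Mart\'{\i}n, and D.~Werner settled the matter as follows
\cite[Example~3.1 and Examples~3.3]{BKMW}.
\begin{quote}
{\slshape Over either field there is a Banach space $X$ with $n(X)=1$
and $n(X^*)<1$. One can even have $n(X^*)=0$ if $\K=\R$, and
$n(X^*)=1/\e$ if $\K=\C$.}
\end{quote}
Their proof goes through lush spaces and C-rich subspaces of $C(K)$
to get $n(X)=1$, and through $M$-ideals to estimate $n(X^*)$. The
extreme values are then reached with $c_0$-sums of infinitely many
examples.

The shortest proof we know of is due to V.~Kadets, M.~Mart\'{\i}n, and
R.~Pay\'a \cite[\S2]{KMP}. They identify $X^*$ and $X^{**}$
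isometrically, and obtain $n(X)=1$ from the extreme points of
$B_{X^{**}}$ and the equality $v(T)=v(T^*)$. To get $n(X^*)<1$ they
quote the formula for the numerical index of an $\ell_1$-sum
\cite{M-P} and C.~McGregor's description of the finite-dimensional
spaces with numerical index~$1$ \cite{Mc}. Later, M.~Mart\'{\i}n
\cite[Theorem~3.3 and Proposition~4.2]{Mar08} made the dual of any
prescribed separable space an $L$-summand of $X^*$. This yields the
extreme values without infinite sums, by means of $M$-ideals, the
same sum formula, and the two-dimensional spaces of \cite{DMPW}. He
also showed that these values occur for renormings of $c_0$
\cite{Mar09}.

Our purpose is to prove the whole statement above without any of
these tools. The equality $n(X)=1$ comes from changing one coordinate
of a sequence, and the upper bound for $n(X^*)$ comes from changing
its tail. We compute neither $X^*$ nor $X^{**}$, and we need not know
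the numerical index of any other space. The only result on numerical
ranges that we quote is \eqref{eq:BK}, and it serves only to write
$n(X^*)=1/\e$ instead of $n(X^*)\leq 1/\e$.

Section~\ref{sec:tools} contains the two arguments just mentioned. In
Section~\ref{sec:examples} we apply them to the original space of
\cite{BKMW} and to two explicit spaces which give the extreme values.

Let us fix some notation. Subspaces of $\ell_\infty$ carry the
supremum norm, $(e_k)$ is the unit vector basis of $c_0$, and
$$
R_Nx=x-\sum_{k=1}^N x(k)\,e_k \qquad (x\in\ell_\infty,\ N\in\N).
$$
The operators $R_N$ are contractions, and they leave invariant every
subspace of $\ell_\infty$ which contains $c_0$.

\section{Spaces between $c_0$ and $\ell_\infty$ and their duals}
\label{sec:tools}

The first statement is known, being a special case of results in
\cite{BKMW} and \cite{Mar09}. Its proof uses the perturbation idea of
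\cite[Theorem~2.4]{BKMW}, which here requires no approximation.

\begin{prop}\label{prop:one}
If $X$ is a closed subspace of $\ell_\infty$ containing $c_0$, then
$n(X)=1$.
\end{prop}

\begin{proof}
Fix $S\in L(X)$, $x\in B_X$, and $k\in\N$, and write $x(k)$ as a
convex combination of two scalars $\theta_1,\theta_2$ of modulus one.
Replacing the $k$-th coordinate of $x$ by $\theta_j$ gives a vector
$x_j\in S_X$, at which the norm-one functional
$y\mapsto\overline{\theta_j}\,y(k)$ takes the value $1$. Hence
$|(Sx_j)(k)|\leq v(S)$. As $x$ is a convex combination of $x_1$ and
$x_2$, we get $|(Sx)(k)|\leq v(S)$. Thus $\|S\|\leq v(S)$.
\end{proof}

On the dual there are operators which act only ``at infinity'', and
these may have small numerical radius.

\begin{theorem}\label{th:tail}
Let $E$ be a finite-dimensional subspace of $\ell_\infty$ such that
\begin{equation}\label{eq:limsup}
\|p\|=\limsup_{k\to\infty}|p(k)| \qquad (p\in E).
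\end{equation}
Suppose that $D\in L(E)$ and $\kappa\geq0$ satisfy $\|D\|\geq 1$ and
\begin{equation}\label{eq:D}
\|\Id+wD\|\leq 1+\kappa|w|+|w|^2 \qquad (w\in\K,\ |w|\leq1).
\end{equation}
Then $X=c_0+E$ is a Banach space with $n(X)=1$ and
$n(X^*)\leq\kappa$.
\end{theorem}

\begin{proof}
Since $E$ is finite-dimensional, $X$ is closed in $\ell_\infty$, and
$n(X)=1$ by Proposition~\ref{prop:one}. If $x=u+p$ with $u\in c_0$
and $p\in E$, then $\|p\|=\limsup_k|x(k)|\leq\|x\|$ by
\eqref{eq:limsup}; in particular, this decomposition is unique. We
define
\begin{equation}\label{eq:T}
(Tf)(u+p)=\lim_{N\to\infty} f(R_NDp)
\qquad (f\in X^*,\ u\in c_0,\ p\in E).
\end{equation}
The limit exists because $Dp$ is a bounded sequence and
$\sum_k|f(e_k)|\leq\|f\|$. Clearly $T\in L(X^*)$ with
$\|T\|\leq\|D\|$. Given $g\in B_{E^*}$, the functional $f(u+p)=g(p)$
lies in $B_{X^*}$ and vanishes on $c_0$, so $(Tf)(p)=g(Dp)$ for
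$p\in E$. Therefore $\|T\|=\|D\|\geq1$.

Now fix $w\in\K$ with $|w|\leq 1$ and $x=u+p\in B_X$. The sequence
$x+wR_NDp$ agrees with $x$ in the first $N$ coordinates, and with
$(p+wDp)+u$ in all the others. So, by \eqref{eq:D},
$$
\|x+wR_NDp\|\leq 1+\kappa|w|+|w|^2+\|R_Nu\|.
$$
We apply an arbitrary $f\in B_{X^*}$ to this sequence and let
$N\to\infty$. Since $\|R_Nu\|\to0$ and
$f(x+wR_NDp)\to(f+wTf)(x)$, we obtain
$$
\|\Id+wT\|\leq 1+\kappa|w|+|w|^2.
$$

Finally, for $\lambda\in V(T)$ and $0<t\leq1$, choose $w$ with
$|w|=t$ and $w\lambda=t|\lambda|$. Then $1+t|\lambda|$ belongs to
$V(\Id+wT)$, so it is at most $1+\kappa t+t^2$. Letting
$t\downarrow0$ gives $|\lambda|\leq\kappa$, whence
$n(X^*)\leq v(T)/\|T\|\leq\kappa$.
\end{proof}

\begin{remark}
The idea of placing a space with small numerical index at infinity
belongs to \cite{BKMW}. Also, $\lim_N f\circ R_N$ is the classical
singular part of $f$, that is, its image under the $L$-projection of
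$X^*$ onto $c_0^\perp$ (see \cite[Chapter~I]{HWW}). So an operator
like \eqref{eq:T} is implicit in the earlier proofs. Writing it as a
limit moves the estimate from $X^*$ to $X$, where it is checked
coordinate by coordinate, and no $L$-decomposition has to be
established.
\end{remark}

\section{Three counterexamples}\label{sec:examples}

It remains to choose $E$ and $D$. The three choices below are
independent of each other. In all of them $E$ is two-dimensional, so
$X$ is isomorphic to $c_0$. We begin with the space of
\cite[Example~3.1]{BKMW}, in which $c$ stands for the space of
convergent sequences.

\begin{example}\label{example:main}
{\slshape Over either field, the space
$$
X=\{(x,y,z)\in c\oplus_\infty c\oplus_\infty c\ :\
\lim x+\lim y+\lim z=0\}
$$
satisfies $n(X)=1$ and $n(X^*)\leq\sqrt3/2<1$.}

Indeed, interlacing $x$, $y$, and $z$ identifies $X$ isometrically
with $c_0+E$, where $E$ consists of the $3$-periodic sequences whose
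period $(\alpha,\beta,\gamma)$ has sum zero. Condition
\eqref{eq:limsup} holds by periodicity. Put
$$
D(\alpha,\beta,\gamma)
=\tfrac12(\beta-\gamma,\ \gamma-\alpha,\ \alpha-\beta).
$$
The vector $(0,1,-1)$ shows that $\|D\|\geq1$. If
$(\alpha,\beta,\gamma)\in B_E$ and $\delta=1-|\alpha|$, the
parallelogram law gives
$$
|\beta-\gamma|^2=2|\beta|^2+2|\gamma|^2-|\alpha|^2
\leq 3+2\delta\leq(\sqrt3+\delta)^2.
$$
Hence, for $|w|\leq1$,
$$
\bigl|\alpha+\tfrac w2(\beta-\gamma)\bigr|
\leq 1-\delta+\tfrac{|w|}2(\sqrt3+\delta)
\leq 1+\tfrac{\sqrt3}2|w|.
$$
By cyclic symmetry the same bound holds for the other coordinates, so
Theorem~\ref{th:tail} applies with $\kappa=\sqrt3/2$.
\end{example}

For the extreme values, $D$ will be differentiation. Fix a dense
sequence $(z_k)$ in $\K$. All its tails are dense as well, so every
bounded continuous function $h:\K\to\K$ satisfies
\begin{equation}\label{eq:dense}
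\sup_k|h(z_k)|=\limsup_{k\to\infty}|h(z_k)|=\sup_{z\in\K}|h(z)|.
\end{equation}
We identify such a function with the sequence $(h(z_k))$. By
\eqref{eq:dense}, this identification is isometric and condition
\eqref{eq:limsup} is automatic.

\begin{examples}\label{examples:extreme} $ $
\begin{enumerate}
\item[(a)] {\slshape The real space
$$
X=c_0+\bigl\{(a\cos z_k+b\sin z_k)_{k\in\N}\ :\ a,b\in\R\bigr\}
$$
satisfies $n(X)=1$ and $n(X^*)=0$.}

Indeed, let $E$ be the second summand and let $Dp=p'$. Since
$\|a\cos+b\sin\|=\sqrt{a^2+b^2}$, the space $E$ is a Euclidean plane,
and $D$ is the quarter turn $(a,b)\mapsto(b,-a)$. Thus $\|D\|=1$ and
$$
\|\Id+wD\|=\sqrt{1+w^2}\leq1+w^2,
$$
so Theorem~\ref{th:tail} applies with $\kappa=0$.

\medskip

\item[(b)] {\slshape The complex space
$$
X=c_0+\bigl\{\bigl((a+bz_k)\,\e^{-|z_k|/\e}\bigr)_{k\in\N}\ :\
a,b\in\C\bigr\}
$$
satisfies $n(X)=1$ and $n(X^*)=1/\e$.}

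Indeed, let $E$ be the second summand and $\kappa=1/\e$. For
$p(z)=(a+bz)\,\e^{-\kappa|z|}$ we differentiate the polynomial factor,
that is, we set $(Dp)(z)=b\,\e^{-\kappa|z|}$. If $a=0$ and $b=1$,
then $\|p\|=\max_{r\geq0}r\,\e^{-r/\e}=1$ and $\|Dp\|=1$, so
$\|D\|\geq1$. For all $p\in E$ and $z,w\in\C$,
$$
|(p+wDp)(z)|=|a+b(z+w)|\,\e^{-\kappa|z|}
\leq \e^{\kappa|w|}\,|p(z+w)|\leq\e^{\kappa|w|}\,\|p\|.
$$
As $\e^s\leq1+s+s^2$ for $0\leq s\leq1$, this gives \eqref{eq:D}.
Theorem~\ref{th:tail} yields $n(X)=1$ and $n(X^*)\leq1/\e$, and the
last inequality is an equality by \eqref{eq:BK}.
\end{enumerate}
\end{examples}

\begin{remark}
The operators in Examples~\ref{examples:extreme} have classical
origins. The quarter turn is the standard operator with numerical
radius $0$. The first norm-one operator on a complex space with
numerical radius $1/\e$, also a two-dimensional shift, is due to
B.~Glickfeld \cite{Gli}. The use of functions of exponential type to
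treat such extremal problems is taken from the theory of extremal
algebras; see B.~Bollob\'as \cite{Bol} and \cite{B-D2}.
\end{remark}

\end{document}
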